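# Automatic continuity of orthogonality and zero-product preservers on C\*-algebras and JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a linear bijection between arbitrary C\*-algebras is continuous if it preserves zero products or if it preserves orthogonality. The first statement proves the Araujo–Jarosz conjecture, with preservation assumed in one direction only. The second is part of a sharp result: all orthogonality preserving linear bijections from a JB\*-triple $E$ onto JB\*-triples are continuous if and only if $E$ has no infinite-dimensional Hilbert space as a direct summand. The same condition characterizes the triples on which every complete M-norm is equivalent to the given norm. We also determine exactly when all these bijections are weighted triple isomorphisms. Finally, every orthogonality preserving linear map on a unital C\*-algebra without characters is continuous.

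## 1. Introduction

Spaces are complex unless stated otherwise, and linear maps are not assumed to be continuous.

Jarosz [19] proved that every disjointness preserving linear bijection between $C(K)$-spaces is continuous. Jeang and Wong [20] extended this to commutative C\*-algebras, and Cabezas and Peralta [9] to commutative JB\*-triples. Without commutativity, disjointness has two main meanings, and each has led to an open problem.

**Zero products.** A map $T$ *preserves zero products* if $ab=0$ implies $T(a)T(b)=0$. Araujo and Jarosz [2] conjectured that a linear bijection between C\*-algebras preserving zero products in both directions is continuous; see [15] for the history. Continuity is known for von Neumann algebras [10, 22], for CCR algebras with Hausdorff spectrum [23], and for AW\*-algebras [24]. Gardella and Thiel [17] developed an algebraic approach for zero-product balanced algebras.

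**Orthogonality.** Elements $a,b$ of a JB\*-triple are *orthogonal*, written $a\perp b$, if $\{a,b,x\}=0$ for all $x$. A C\*-algebra is a JB\*-triple with $\{a,b,c\}=\frac12(ab^*c+cb^*a)$, and there $a\perp b$ means $a^*b=ab^*=0$. A map $T$ *preserves orthogonality* if $a\perp b$ implies $Ta\perp Tb$.

Burgos, Garcés and Peralta proved continuity for linear bijections preserving orthogonality in both directions on von Neumann algebras and compact C\*-algebras [7]. They did the same for weakly compact JB\*-triples and atomic JBW\*-triples without infinite-dimensional rank-one summands [8]. The problem remained open for general C\*-algebras, and [9] observes that almost nothing is known for general JB\*-triples.

This problem has a stronger geometric form. A seminorm $p$ on a JB\*-triple is an *M-seminorm* if
$$p(a+b)=\max\{p(a),p(b)\}\qquad\text{whenever } a\perp b .$$
An *M-norm* is an M-seminorm that is a norm. If a linear map $T$ preserves orthogonality, then $x\mapsto\|Tx\|$ is an M-seminorm. Oikhberg, Peralta and Ramírez [25] considered whether every complete M-norm on a C\*-algebra is equivalent to the C\*-norm. They proved this for von Neumann algebras and compact C\*-algebras.

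We solve these problems in general.

**Theorem A.** *Let $A$ be a C\*-algebra.*

1. *Let $B$ be a Banach algebra in which $bB=0$ implies $b=0$, for example a C\*-algebra. Every zero-product preserving linear bijection $T:A\to B$ is continuous.*
2. *Let $T$ be a linear injection with closed range from $A$ into a C\*-algebra. If $ab^*=0$ implies $T(a)T(b)^*=0$, or if $a^*b=0$ implies $T(a)^*T(b)=0$, then $T$ is continuous.*

Together with the known result for bounded maps [26], this shows that two C\*-algebras are \*-isomorphic if and only if there is a zero-product preserving linear bijection between them.

A subspace $M$ of a JB\*-triple $E$ is a *summand* if $E=M\oplus N$ for a subspace $N\perp M$. It is a *Hilbert summand* if it is triple isomorphic to a Hilbert space with the product $\frac12(\langle x,y\rangle z+\langle z,y\rangle x)$. In such a triple, $x\perp y$ holds only if $x=0$ or $y=0$.

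**Theorem B.** *For a JB\*-triple $E$ the following are equivalent.*

1. *$E$ has no infinite-dimensional Hilbert summand.*
2. *Every complete M-norm on $E$ is equivalent to the norm of $E$.*
3. *Every orthogonality preserving linear bijection from $E$ onto a JB\*-triple is continuous.*
4. *Every linear bijection $E\to E$ preserving orthogonality in both directions is continuous.*

*These conditions hold for all C\*-algebras and all JB\*-algebras.*

A *Cartan summand* of $E^{**}$ is a summand $C$ that is a Cartan factor. We write $\pi_C$ for the projection onto it. We call $C$ *rigid* unless it is a Hilbert space of dimension at least two. The *centroid* of $E$ consists of the bounded operators $Z$ with $Z\{x,y,z\}=\{Zx,y,z\}$ for all $x,y,z$.

**Theorem C.** *For a JB\*-triple $E$ the following are equivalent.*

1. *The maps $\pi_C$, with $C$ a rigid Cartan summand of $E^{**}$, separate the points of $E$.*
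2. *Every orthogonality preserving linear bijection $T$ from $E$ onto a JB\*-triple $F$ has the form $T=SZ$, where $S:E\to F$ is a triple isomorphism and $Z$ is an invertible element of the centroid of $E$.*

*These conditions hold for all C\*-algebras, JB\*-algebras and commutative JB\*-triples.*

In this situation $T^{-1}$ also preserves orthogonality, and $E$ and $F$ are isometric. For *bounded* maps on C\*-algebras and JB\*-algebras, descriptions of this kind are in [5, 6, 15, 16]. The commutative case is in [9].

Our last theorem needs neither injectivity nor surjectivity.

**Theorem D.** *Let $A$ be a unital C\*-algebra without characters. Every M-seminorm on $A$ is continuous. Hence every orthogonality preserving linear map from $A$ into a JB\*-triple is continuous.*

For maps between C\*-algebras, this conclusion was known when the domain is unital and linearly spanned by its projections [7]. Theorem D also covers algebras with no nontrivial projections, such as the Jiang–Su algebra and $C_r^*(\mathbb F_2)$.

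**Method.** Theorem A combines a gliding hump argument, in the tradition of [3, 19], with a theorem on bounded bilinear maps from [1]. The other theorems rest on the fact that M-seminorms on symmetric $2\times2$ matrices are unique up to a scalar. Applied to the copies of these matrices inside $E$, this gives bounds for an M-seminorm without any continuity assumption. We then use Hahn–Banach functionals that norm suitably localized elements. These turn out to be continuous for both norms and to separate points.

## 2. Zero products

We use the following result of Alaminos, Brešar, Extremera and Villena [1, Theorem 2.11 and Examples 1.3]. If $\Phi$ is a bounded bilinear map on a C\*-algebra and $\Phi(c,d)=0$ whenever $cd=0$, then
$$\Phi(cg,d)=\Phi(c,gd)\qquad\text{for all }c,g,d. \tag{2.1}$$

**Proposition 2.1.** *Let $p,q$ be seminorms on a C\*-algebra $A$. Let $V$ be a bilinear map from $A\times A$ into a Banach space such that*

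- *$V(a,b)=0$ whenever $ab=0$;*
- *$\|V(a,b)\|\le p(a)q(b)$ for all $a,b$;*
- *$V(a,A)=0$ implies $a=0$.*

*If $\|x_n\|\to0$ and $p(x_n-y)\to0$, then $y=0$.*

*Proof.* Since $V(x_n,b)\to V(y,b)$, we have
$$V(y,b)=0\quad\text{whenever $V(\cdot,b)$ is norm continuous.} \tag{2.2}$$
If $gk=kg=g$, the zero-product hypothesis gives
$$V(ag,b)=V(ag,kb),\qquad V(a,gb)=V(ak,gb)\qquad(a,b\in A). \tag{2.3}$$

*Claim.* Let $(h_n)$ be pairwise orthogonal positive elements, and put $L_n=\overline{Ah_n}$ and $R_n=\overline{h_nA}$. Then $V$ is bounded on $L_n\times R_n$ for all large $n$.

Suppose that for infinitely many $n$ there is $b_n\in R_n$ with $V(\cdot,b_n)$ unbounded on $L_n$. For these $n$ choose $a_n\in L_n$ with $\|a_n\|\le2^{-n}$ and $\|V(a_n,b_n)\|>n\,q(b_n)$. Let $a$ be their sum. Since $(a-a_n)b_n=0$,
$$n\,q(b_n)<\|V(a,b_n)\|\le p(a)q(b_n)$$
for infinitely many $n$, which is impossible. The same argument applies in the other variable. So $V$ is separately continuous on $L_n\times R_n$ for large $n$, and the uniform boundedness principle proves the claim.

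Assume $y\ne0$, and let $D=\overline{y^*Ay}$, a hereditary C\*-subalgebra. Every nonzero $g\in D_+$ satisfies $yg\ne0$, since $yg=0$ would give $Dg=0$. It therefore suffices, for a contradiction, to find such a $g$ with $V(yg,A)=0$.

*Case 1: $D$ is infinite-dimensional.* Then $D$ contains an infinite sequence of pairwise orthogonal nonzero positive elements. By the claim, there is a nonzero $h\in D_+$ such that $V$ is bounded on $\overline{Ah}\times\overline{hA}$. Choose positive $g,k\in C^*(h)$ with $gk=g\neq0$.

For $a,b\in A$, apply (2.1) on $C^*(h)$ to $\Phi(c,d)=V(ac,db)$. Together with (2.3) this gives
$$V(ag,b)=V(ag,kb)=V(ak,gb)=V(a,gb).$$
The third expression is continuous in $a$. By (2.2), $V(yg,b)=V(y,gb)=0$ for all $b$.

*Case 2: $D$ is finite-dimensional.* Let $g$ be a minimal projection of $D$. Then $gAg=\mathbb Cg$, so the closed ideal generated by $g$ is an algebra $K(H)$ of compact operators, in which $g$ has rank one. By (2.3), the identity $V(ac,b)=V(a,cb)$ holds for every projection $c$. By linearity it holds for every finite-rank $c\in K(H)$.

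If $\dim H<\infty$, then $Ag$ is finite-dimensional, so $V(a,gb)=V(ag,b)$ is continuous in $a$. If $\dim H=\infty$, the claim gives a rank-one projection $e\in K(H)$ such that $V$ is bounded on $Ae\times eA$. Take $v\in K(H)$ with $vv^*=g$ and $v^*v=e$. Then $V(a,gb)=V(av,v^*b)$ is again continuous in $a$. In both cases $V(yg,b)=V(y,gb)=0$ for all $b$. ∎

**Proof of Theorem A.** In (1), apply Proposition 2.1 to $V(a,b)=T(a)T(b)$, with $p(a)=q(a)=\|Ta\|$. In the first case of (2), apply it to $V(a,b)=T(a)T(b^*)^*$, with $p(a)=\|Ta\|$ and $q(b)=\|T(b^*)\|$. Here $V(a,a^*)=0$ implies $a=0$.

If $x_n\to0$ and $Tx_n\to z$, then $z=Ty$ for some $y$, and the proposition gives $y=0$. Thus $T$ has closed graph. The second case of (2) follows from the first, applied to $a\mapsto T(a^*)^*$. ∎

## 3. Preliminaries on JB\*-triples

Let $E$ be a JB\*-triple and $W=E^{**}$. Put
$$L(a,b)x=\{a,b,x\},\qquad Q(a)x=\{a,x,a\},\qquad B(a,b)=I-2L(a,b)+Q(a)Q(b).$$
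We use the following standard facts. General references are [11, 13, 14, 21].

**(F1)** We have $\|\{a,b,c\}\|\le\|a\|\|b\|\|c\|$ and the Jordan identity
$$[L(a,b),L(c,d)]=L(\{a,b,c\},d)-L(c,\{b,a,d\}). \tag{3.1}$$
The operators $\exp(\pm iL(c,c))$ are triple automorphisms. Injective triple homomorphisms are isometric, and surjective linear isometries are triple isomorphisms. The bidual $W$ is a JB\*-triple containing $E$ as a subtriple, and its product is separately weak\* continuous.

**(F2)** A tripotent $u=\{u,u,u\}\in W$ gives a decomposition $W=W_2(u)\oplus W_1(u)\oplus W_0(u)$, where $L(u,u)=j/2$ on $W_j(u)$. The corresponding Peirce projections are contractive and weak\* continuous. The *Peirce rules* are
$$\{W_i,W_j,W_k\}\subseteq W_{i-j+k},\qquad \{W_2,W_0,W\}=\{W_0,W_2,W\}=0,$$
where $W_l=0$ for $l\notin\{0,1,2\}$. The space $W_2(u)$ is a JBW\*-algebra with unit $u$, product $\{x,u,y\}$ and involution $Q(u)$. The Peirce projections of orthogonal tripotents $u,v$ commute, and
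$$W_2(u+v)=W_2(u)\oplus\big(W_1(u)\cap W_1(v)\big)\oplus W_2(v).$$

**(F3)** Each $a\in E$ has a *range tripotent* $r(a)\in W$. The space $E(a)=\overline{Q(a)E}$ is a weak\* dense JB\*-subalgebra of $W_2(r(a))$, and it contains $a$ as a positive element [4]. In particular $E(a)=E\cap W_2(r(a))$. Powers and functions of $a$ are computed in $E(a)$ unless stated otherwise. If $g\in E(a)_+$, then $r(g)$ is the range projection of $g$ in $W_2(r(a))$, and $E(g)$ is a JB\*-subalgebra of $E(a)$.

**(F4)** The conditions $a\perp b$, $b\perp a$, $\{a,a,b\}=0$, $b\in W_0(r(a))$ and $r(a)\perp r(b)$ are equivalent [5, Lemma 1]. They imply $\|a+b\|=\max\{\|a\|,\|b\|\}$ and $r(a+b)=r(a)+r(b)$. We write $a^\perp=E\cap W_0(r(a))$. By the Peirce rules, $J=a^\perp$ and $J=E(a)$ both satisfy $\{J,E,J\}\subseteq J$.

If $E=M\oplus N$ with $M\perp N$, then $M=N^\perp$ and $N=M^\perp$, because $x\perp x$ forces $x=0$. So summands are closed subtriples, and the product is computed componentwise.

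**(F5)** (Shirshov–Cohn.) A JB\*-algebra generated by its unit and two self-adjoint elements is isometrically \*-isomorphic to a Jordan \*-algebra of Hilbert space operators [18, 27].

**(F6)** A nonzero tripotent $e$ is *minimal* if its Peirce 2-space is $\mathbb Ce$. Each minimal tripotent of $W$ lies in a Cartan summand, and the projections onto the Cartan summands separate the points of $E$. A Cartan factor is the weak\* closed span of its minimal tripotents, and each of its tripotents is a weak\* sum of orthogonal minimal ones. If a minimal tripotent of a Cartan factor has zero Peirce 0-space, then the factor has rank one, that is, it is a Hilbert space.

### Local units

For $g,k\in E$ write $g\prec k$ if $k-r(g)\in W_0(r(g))$. Let $\mathcal F$ be the set of continuous functions $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. The following properties are immediate.

- If $\phi,\psi\in\mathcal F$ and $\psi\phi=\phi$, then $\phi(a)\prec\psi(a)$.
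- If $g\prec k$ and $h\in E(g)_+$, then $h\prec k$.
- If $g\prec k$ and $g\prec k'$, then $k-k'\perp g$.

**Lemma 3.1.**

(a) *If $g\prec k$ and $g\prec k'$, then $B(k,k')E\subseteq g^\perp$.*

(b) *If $u$ is a tripotent and $k\in W_2(u)$, then $I-B(k,k)$ vanishes on $W_0(u)$ and has range in $W_2(u)+W_1(u)$.*

*Proof.* Part (b) follows from the Peirce rules.

For (a), let $u=r(g)$ and write $k=u+c$ and $k'=u+c'$ with $c,c'\in W_0(u)$. Then $L(k,k')=L(u,u)+L(c,c')$. The operator $B(k,k')$ preserves $W_0(u)$. On $W_2(u)$ both $L(k,k')$ and $Q(k)Q(k')$ are the identity, so $B(k,k')$ vanishes there.

Let $x\in W_1(u)$. Since $L(u,c')=0$, applying (3.1) to $[L(x,u),L(u,c')]$ gives $L(u,\{u,x,c'\})=\frac12L(x,c')$. Hence
$$Q(k)Q(k')x=4\{u,\{u,x,c'\},c\}=2L(c,c')x,$$
and $B(k,k')x=0$. ∎

### Off-diagonal elements

For orthogonal $e,f\in E$ define the closed subspaces
$$E(e,f)=E\cap W_1(r(e))\cap W_1(r(f)),\qquad X(e)=E\cap\big(W_2(r(e))+W_1(r(e))\big).$$

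**Lemma 3.2.** *Let $e\perp f$ in $E$.*

(a) *We have $\{E(e),E,E(f)\}\subseteq E(e,f)$. Moreover $E(e+f)=E(e)\oplus E(e,f)\oplus E(f)$, with contractive projections, and the involution of $E(e+f)$ preserves $E(e,f)$.*

(b) *If $E(e,f)=0$, then $X(e)\perp X(f)$.*

*Proof.* Put $u=r(e)$ and $v=r(f)$.

(a) The Peirce rules give $\{W_2(u),W,W_2(v)\}\subseteq W_1(u)\cap W_1(v)$. This proves the first assertion. It also proves the last, since $Q(u+v)x=2\{u,x,v\}$ for $x\in E(e,f)$. For $z\in E$,
$$Q(e+f)z=Q(e)z+2\{e,z,f\}+Q(f)z$$
is the Peirce decomposition with respect to $u$. Taking closures gives the direct sum.

(b) By (a), the projection onto $W_1(u)$ vanishes on $E(e+f)$, hence on its weak\* closure $W_2(u+v)$. So $W_1(u)\cap W_1(v)=0$. As the Peirce projections commute, $W_1(u)\subseteq W_0(v)$ and $W_1(v)\subseteq W_0(u)$.

It remains to show that $x\perp z$ for $x\in W_1(u)$ and $z\in W_1(v)$. We have $\{z,x,v\}=0$ and $\{x,z,v\}\in W_1(u)\cap W_1(v)=0$. Thus (3.1) gives $[L(x,z),L(v,v)]=0$. It also gives $[L(v,v),L(x,z)]=-\frac12L(x,z)$. Hence $L(x,z)=0$. ∎

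Call $(a,s,b)\in E^3$ a *link* if the real-linear map
$$\iota:\begin{pmatrix}\alpha&\beta\\ \beta&\gamma\end{pmatrix}\longmapsto \alpha a+\beta s+\gamma b$$
on real symmetric matrices satisfies $\iota(P)\perp\iota(1-P)$ for every rank-one projection $P$. Triple automorphisms map links to links.

**Lemma 3.3.** *Let $e\perp f$, and let $s\in E(e,f)$ be self-adjoint in $E(e+f)$. Its absolute value in $E(e+f)$ has the form $|s|=a+b$, where $a\in E(e)_+$, $b\in E(f)_+$ and $\|a\|=\|b\|=\|s\|$.*

*For $\phi\in\mathcal F$ put $a_\phi=\phi(a)$ and $b_\phi=\phi(b)$. Let $s_\phi$ be the odd extension of $\phi$ applied to $s$ in $E(e+f)$. Then $(a_\phi,s_\phi,b_\phi)$ is a link; in particular, so is $(a,s,b)$. Moreover,*
$$\{s_\phi,a_\phi,s_\phi\}=b_\phi^3,\qquad \{s_\phi,b_\phi,s_\phi\}=a_\phi^3, \tag{3.2}$$
*and $s_\phi\in E(a_\psi,b_\psi)$ whenever $\psi\in\mathcal F$ and $\psi\phi=\phi$.*

*Proof.* By (F5), represent the unital JB\*-subalgebra of $W_2(r(e)+r(f))$ generated by $r(e)$ and $s$ on a Hilbert space. Then
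$$r(e)=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad s=\begin{pmatrix}0&c\\c^*&0\end{pmatrix},\qquad |s|=\begin{pmatrix}|c^*|&0\\0&|c|\end{pmatrix}.$$
Let $a$ and $b$ be the two diagonal parts of $|s|$. They lie in $E(e)$ and $E(f)$ by Lemma 3.2(a).

Let $c=w|c|$ be the polar decomposition. Then $s_\phi$ is the self-adjoint off-diagonal matrix with upper corner $w\phi(|c|)$. The map associated with $(a_\phi,s_\phi,b_\phi)$ is therefore
$$\iota(Y)=U\,(Y\otimes\phi(|c|))\,U^*,\qquad U=\operatorname{diag}(w,1).$$
So $\iota(P)$ and $\iota(1-P)$ are self-adjoint operators with zero product. They are orthogonal in $E$ by (F4).

Matrix multiplication gives (3.2). It also gives $s_\phi=2\{a_\psi,s_\phi,b_\psi\}$ when $\psi\phi=\phi$, so the last assertion follows from Lemma 3.2(a). ∎

## 4. Bounds for M-seminorms

In this section $p$ is an arbitrary M-seminorm on $E$.

**Lemma 4.1.** *If $(a,s,b)$ is a link, then $p(a)=p(s)=p(b)$.*

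*Proof.* Let $q=p\circ\iota$. This is a seminorm on a three-dimensional space, so it is continuous. For every rank-one projection $P$,
$$q(\alpha P+\beta(1-P))=\max\{|\alpha|q(P),|\beta|q(1-P)\}. \tag{4.1}$$
In particular $q(P)\le q(1)$. Also $q(Y)\ge\lambda q(1)$ if $Y$ is positive with least eigenvalue $\lambda$.

Suppose $q(P)<q(1)$. By continuity, $q(P')<q(1)$ for some rank-one projection $P'\neq P$. For small $t>0$, (4.1) gives $q(1+tP)=q(1+tP')=q(1)$. Hence
$$q\big(1+\tfrac t2(P+P')\big)\le q(1).$$
But both eigenvalues of this matrix exceed $1$, and $q(1)>0$. This is a contradiction.

So $q(P)=q(1)$ for all $P$, and (4.1) gives $p(a)=p(s)=p(b)=q(1)$. ∎

For $e\in E$ put
$$m(e)=\sup\{p(z):z\in E(e)_+,\ \|z\|\le1\}\in[0,\infty].$$
Note that $m(g)\le m(e)$ for $g\in E(e)_+$.

**Lemma 4.2.** *Suppose $m(e)<\infty$.*

(a) *We have $p(x)\le m(e)\|x\|$ for self-adjoint $x\in E(e)$, and $p(x)\le2m(e)\|x\|$ for all $x\in E(e)$.*

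(b) *For every $f\perp e$ and every $x\in E(e,f)$, we have $p(x)\le2m(e)\|x\|$.*

*Proof.* A self-adjoint element of $E(e)$ is a difference of orthogonal positive elements, which gives the first bound. If $s\in E(e,f)$ is self-adjoint, Lemmas 3.3 and 4.1 give $p(s)=p(a)\le m(e)\|s\|$. The remaining bounds follow by taking real and imaginary parts. ∎

Let $\mathcal R$ be the set of bounded linear operators $R$ on $E$ with $\sup_{\|x\|\le1}p(Rx)<\infty$. It is a right ideal in the algebra of bounded operators on $E$.

**Proposition 4.3.** *In the situation of Lemma 3.3, let $\phi\in\mathcal F$ vanish near $0$. Then $L(a_\phi,a_\phi^3)\in\mathcal R$ and $m(a_\phi)<\infty$.*

*Proof.* Choose $\psi,\chi\in\mathcal F$ with $\psi\phi=\phi$ and $\chi\psi=\psi$. Put $u=r(a_\psi)$ and $v=r(b_\psi)$.

*Step 1: $p$ is bounded on $E(a_\psi+b_\psi)$.* Let $z\in E(a_\psi)_+$ with $\|z\|\le1$. Put
$$c=(\arcsin z)^{1/2},\qquad \theta_\pm=\exp(\pm iL(c,c)).$$
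Since $c\perp b_\chi$, the automorphisms $\theta_\pm$ fix $b_\chi$. Hence $(\theta_\pm a_\chi,\theta_\pm s_\chi,b_\chi)$ are links, and Lemma 4.1 gives $p(\theta_\pm a_\chi)=p(b_\chi)$.

Since $c\prec a_\chi$, we have $L(c,c)^na_\chi=c^{2n}$ for $n\geq1$. Therefore
$$\theta_+a_\chi-\theta_-a_\chi=2i\sin(c^2)=2iz,$$
and $p(z)\le p(b_\chi)$. Thus $m(a_\phi)\le m(a_\psi)<\infty$. By symmetry $m(b_\psi)<\infty$. Lemmas 3.2(a) and 4.2 now show that $p$ is bounded on $E(a_\psi+b_\psi)$. In particular, every bounded linear operator with range in this space belongs to $\mathcal R$.

*Step 2: $L(a_\phi,s_\phi)$ and $L(b_\phi,s_\phi)$ belong to $\mathcal R$.* Put $B_1=B(a_\psi,a_\psi)$. For $x\in E$, Lemma 3.1(a) gives $B_1x\perp a_\phi$. Hence $\{a_\phi,s_\phi,B_1x\}\in E(a_\phi,B_1x)$. The bound in Lemma 4.2(b) does not depend on $f$, so $L(a_\phi,s_\phi)B_1\in\mathcal R$.

On the other hand, $a_\phi\in W_2(u)$, $s_\phi\in W_1(u)$ and $(I-B_1)E\subseteq W_2(u)+W_1(u)$. By the Peirce rules, $L(a_\phi,s_\phi)(I-B_1)$ has range in $E\cap W_2(u)=E(a_\psi)$. It belongs to $\mathcal R$ by Step 1. Thus $L(a_\phi,s_\phi)\in\mathcal R$. The other operator is treated symmetrically.

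*Step 3.* By (3.1) and (3.2),
$$[L(a_\phi,s_\phi),L(b_\phi,s_\phi)]=L(\{a_\phi,s_\phi,b_\phi\},s_\phi)-L(b_\phi,b_\phi^3).$$
Subtracting the same identity with $a$ and $b$ interchanged, we obtain
$$D:=L(a_\phi,a_\phi^3)-L(b_\phi,b_\phi^3)=2[L(a_\phi,s_\phi),L(b_\phi,s_\phi)]\in\mathcal R .$$
Put $B_2=B(b_\psi,b_\psi)$. Since $B_2E\subseteq b_\phi^\perp$, we have $L(a_\phi,a_\phi^3)B_2=DB_2\in\mathcal R$.

Finally, $(I-B_2)E\subseteq W_2(v)+W_1(v)$. The operator $L(a_\phi,a_\phi^3)$ annihilates $W_2(v)$, preserves $W_1(v)$, and has range in $W_2(u)+W_1(u)$. So $L(a_\phi,a_\phi^3)(I-B_2)$ has range in
$$E\cap W_1(v)\cap\big(W_2(u)+W_1(u)\big)=E(a_\psi,b_\psi).$$
It belongs to $\mathcal R$ by Step 1. Adding the two parts completes the proof. ∎

## 5. Proof of Theorem B

Call $g\in E$ *tame* for an M-seminorm $p$ if there is $R\in\mathcal R$ with $(I-R)E\subseteq g^\perp$. In that case $m(g)<\infty$. Indeed, for $z\in E(g)$ the two terms in $Rz=z-(I-R)z$ are orthogonal, so $p(z)\le p(Rz)$.

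**Lemma 5.1.** *Suppose $E$ has no infinite-dimensional Hilbert summand, and let $p$ be an M-seminorm on $E$. For every nonzero $d\in E$, the cone $E(d)_+$ contains a nonzero tame element.*

*Proof.* *Case 1: there are $e\in E(d)_+$ and $f\in e^\perp$ with $E(e,f)\ne0$.* Take a nonzero self-adjoint $s\in E(e,f)$, and let $a\in E(e)_+$ be as in Lemma 3.3. Put $t=\|a\|/2$ and $g=(a-t)_+\ne0$. Choose $\phi\in\mathcal F$ vanishing near $0$ and equal to $1$ on $[t,\infty)$. Then $g\prec a_\phi$ and $g\prec a_\phi^3$. Consider
$$R=I-B(a_\phi,a_\phi^3)=2L(a_\phi,a_\phi^3)-Q(a_\phi)Q(a_\phi^3).$$
The last term has range in $E(a_\phi)$, so $R\in\mathcal R$ by Proposition 4.3 and Lemma 4.2(a). Lemma 3.1(a) shows that $g$ is tame.

If Case 1 does not occur, Lemma 3.2(b) gives
$$X(e)\perp X(f)\qquad\text{whenever } e\in E(d)_+,\ f\in e^\perp. \tag{5.1}$$
We assume this from now on.

*Case 2: $E(d)_+$ contains an infinite sequence $(e_n)$ of pairwise orthogonal nonzero elements.* Then $p$ is bounded on some $X(e_n)$. Otherwise choose $x_n\in X(e_n)$ with $\|x_n\|\le2^{-n}$ and $p(x_n)\ge n$, and put $x=\sum x_n$. By (5.1), $x-x_n\perp x_n$. So $p(x)\ge n$ for all $n$, which is absurd.

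For such an $n$, use functional calculus to choose $g,k\in E(e_n)_+$ with $0\ne g\prec k$. By Lemma 3.1, the operator $R=I-B(k,k)$ has range in $X(e_n)$ and shows that $g$ is tame.

*Case 3: there is no such sequence.* Then there is a nonzero $e\in E(d)_+$ such that $E(e)_+$ contains no pair of orthogonal nonzero elements, since otherwise repeated splitting would produce a sequence.

By functional calculus, every element of $E(e)_+$ is a multiple of a projection. We may thus assume that $e$ is a tripotent, and hence the unit of $E(e)$. A projection $q\in E(e)$ is orthogonal to $e-q$, so it equals $0$ or $e$. Therefore $E(e)=\mathbb Ce$.

Let $H=X(e)$. Since $e\in E$, the Peirce decomposition gives $E=H\oplus e^\perp$. By (5.1), $H\perp e^\perp$, so $H$ is a summand. In $H$, and hence in $H^{**}$, the tripotent $e$ is minimal and has zero Peirce 0-space. By (F6), $H^{**}$ is a Hilbert space, and so $H=H^{**}$ is a Hilbert summand. By hypothesis it is finite-dimensional. The projection onto $H$ therefore belongs to $\mathcal R$, and $e$ is tame. ∎

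The next result does not require completeness of $p$.

**Theorem 5.2.** *Suppose $E$ has no infinite-dimensional Hilbert summand, and let $p$ be an M-norm on $E$. The linear functionals that are continuous for both $p$ and the norm of $E$ separate the points of $E$.*

*Proof.* Let $\|y\|=1$ and $\varepsilon=1/16$. We work in the JB\*-algebra $E(y)$.

Let $\phi(t)=t$ on $[0,1-2\varepsilon]$, let $\phi=1$ on $[1-\varepsilon,\infty)$, and let $\phi$ be affine in between. Put
$$y'=\phi(y),\qquad x=y'-y,\qquad w=\min(2y,1),\qquad d=(y-(1-\varepsilon))_+ .$$
Then $\|x\|\le\varepsilon$, $Q(w)x=x$, $d\neq0$, $d\prec y'$ and $d\prec w$.

*Choice of the functional.* By Lemma 5.1 there is a nonzero tame $a\in E(d)_+$. The function $t\mapsto m((a-t)_+)$ is finite and nonincreasing on $(0,\|a\|)$. It is strictly positive because $p$ is a norm. Near a point of continuity choose $t_1<t_2<t_3$ such that, with $a_j=(a-t_j)_+$ and $M=m(a_1)$,
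$$m(a_3)>\tfrac34M .$$
Choose $g\in E(a_3)_+$ with $\|g\|\le1$ and $p(g)>\frac34M$. By the Hahn–Banach theorem there is a linear functional $\mu$ on $E$ with $|\mu|\le p$ and $\mu(g)=p(g)$.

If $z\perp g$, then for all small $\lambda\in\mathbb C$,
$$|p(g)+\lambda\mu(z)|\le p(g+\lambda z)=p(g).$$
Hence $\mu$ vanishes on $g^\perp$, which contains $a^\perp$. Since $a$ is tame, $\mu=\mu\circ R$ for some $R\in\mathcal R$. Thus $\mu$ is continuous for both norms. It remains to prove that $\mu(y)\neq0$.

By functional calculus of $a$, choose contractions $k\in E(a_2)_+$ and $l\in E(a_1)_+$ with $a_3\prec k$ and $a_2\prec l$. Then $g\prec k,y',w$ and $k\prec l,w$. Consequently
$$y'-k\perp g,\qquad w-k\perp g,\qquad w-l\perp k .$$

*Lower bound for $\mu(y')$.* Since $0\le g\le k$, the element $2g-k$ is a self-adjoint contraction in $E(a_1)$. By Lemma 4.2(a), $|\mu(2g-k)|\le M$. Therefore
$$|\mu(y')|=|\mu(k)|\ge2p(g)-M>M/2 .$$

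*Upper bound for $\mu(x)$.* Expanding $x=\{w,x,w\}$ gives
$$x=Q(w-k)x+2\{k,x,w-l\}+\{k,x,2l-k\}.$$
The first term lies in $g^\perp$. The second lies in $E(k,w-l)$ and the third in $E(a_1)$. Each of the last two has norm at most $2\varepsilon$, because $k,l,w$ are positive contractions. Since $m(k)\le M$, Lemma 4.2 gives
$$|\mu(x)|\le4M\varepsilon+4M\varepsilon=M/2 .$$
Hence $\mu(y)=\mu(y')-\mu(x)\ne0$. ∎

**Proof of Theorem B.** (1)⇒(2). Let $p$ be a complete M-norm. By Theorem 5.2, the identity map from $E$ to $(E,p)$ has closed graph. So it is an isomorphism of Banach spaces.

(2)⇒(3). If $T$ is an orthogonality preserving linear bijection, then $x\mapsto\|Tx\|$ is a complete M-norm by (F4).

(3)⇒(4) is trivial.

(4)⇒(1). Let $E=H\oplus N$, where $H$ is an infinite-dimensional Hilbert summand and $N=H^\perp$. Elements $h+n$ and $h'+n'$ are orthogonal exactly when $n\perp n'$ and one of $h,h'$ is zero. If $D$ is a discontinuous linear bijection of $H$, then $D\oplus I_N$ is discontinuous and preserves orthogonality in both directions.

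Finally, let $E$ be a C\*-algebra or a JB\*-algebra. Then $W$ has a unit $1$, and $L(1,1)=I$. If $H$ is a Hilbert summand of $W$, the component $u$ of $1$ in $H$ satisfies $L(u,u)=I$ on $H$. This forces $\dim H\le1$. A Hilbert summand of $E$ is reflexive, so it is also a summand of $W$. Thus (1) holds. ∎

**Example 5.3.** For von Neumann algebras and compact C\*-algebras, the theorem of [25] holds under the weaker assumption $p(a\pm b)\ge\max\{p(a),p(b)\}$ for $a\perp b$. That version fails for $C[0,1]$, so the equality in the definition of an M-norm is needed in Theorem B.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $P$ be the prime ideal of functions $f$ with $\{n:f(1/n)=0\}\in\mathcal U$. The functions $1$ and $t$ are linearly independent modulo $P$. Choose a linear functional $\chi$ with $\chi(P)=0$ and $\chi(1)=\chi(t)=1$. It is discontinuous, since $t\in\overline P$. Put
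$$p(f)=\max\{\operatorname{diam}f([0,1]),\,|\chi(f)|\}.$$
The map $f\mapsto(f-f(0),\chi(f))$ is an isomorphism of $(C[0,1],p)$ onto $C_0(0,1]\oplus\mathbb C$. So $p$ is a complete norm that is not equivalent to the supremum norm.

Let $fg=0$ with $f,g\neq0$. Then one of $f,g$ lies in $P$. By connectedness they have a common zero, so the range of $f\pm g$ contains the ranges of $f$ and $\pm g$. Hence $p(f\pm g)\ge\max\{p(f),p(g)\}$.

## 6. Proof of Theorem C

**(1)⇒(2).** An infinite-dimensional Hilbert summand of $E$ would be a nonrigid Cartan summand of $W$, annihilated by all the other projections $\pi_C$. So there is none, and $T$ is bounded by Theorem B. Its bitranspose $\widetilde T:W\to F^{**}$ is a weak\* continuous isomorphism. Put $q(x)=\|\widetilde Tx\|$.

*Step 1: if $e\in W$ is a minimal tripotent, then $\widetilde Te\perp\widetilde T\,W_0(e)$.*

Let $b\in E\cap W_0(e)$ and $t>0$. Choose $k\in E(b)_+$ with $(b-t)_+\prec k$. By Lemma 3.1(a), $TB(k,k)E\perp T((b-t)_+)$. By weak\* continuity, the same holds for $\widetilde TB(k,k)W$. Since $B(k,k)e=e$, letting $t\to0$ gives $\widetilde Te\perp Tb$.

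It remains to see that $E\cap W_0(e)$ is weak\* dense in $W_0(e)$. The space $W_2(e)+W_1(e)$ lies in a Cartan factor and is isomorphic to a Hilbert space. Indeed, in factors of types 1–3 it consists of operators of rank at most four, and the other factors are themselves isomorphic to Hilbert spaces.

Let $N\subseteq E^*$ be the space of functionals vanishing on $W_0(e)$. Its dual is $W/W_0(e)$, so $N$ is reflexive. By the Krein–Šmulian theorem, $N$ is weak\* closed. It is therefore the annihilator of $E\cap W_0(e)$, which proves the density.

*Step 2: for each Cartan summand $C$, the space $\widetilde TC$ is a summand of $F^{**}$ with complement $\widetilde T(C^\perp)$.* Indeed, $C$ is the weak\* closed span of its minimal tripotents. So Step 1 gives $\widetilde TC\perp\widetilde T(C^\perp)$.

*Step 3: if $C$ is rigid, then $q$ has a constant value $\lambda_C$ on the minimal tripotents of $C$.*

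This is clear if $\dim C=1$. Otherwise $C$ has rank at least two. By [12, Lemma 3.10], any two minimal tripotents of $C$ lie in the span $G$ of a quadrangle or a trangle. That is, $G$ is a subtriple isomorphic to $M_2(\mathbb C)$ or to the complex symmetric $2\times2$ matrices.

The minimal tripotents of $G$ are conjugate under inner automorphisms, which extend to $C$. So they are all minimal in $C$. Nonzero orthogonal elements of $G$ are multiples of minimal tripotents, so $q$ is an M-norm on $G$ by Step 1.

Two orthogonal minimal tripotents $e_1,e_2\in G$ can be moved to the diagonal matrix units by an automorphism of $G$. They are therefore the ends of a link, and Lemma 4.1 gives $q(e_1)=q(e_2)=q(e_1+e_2)$.

If $U,U'\in G$ are unitary matrices, the spectral theorem in the JB\*-algebra $G_2(U)$ gives
$$U=e_1+e_2,\qquad U'=\zeta_1e_1+\zeta_2e_2,$$
with orthogonal minimal tripotents $e_j$ and $|\zeta_j|=1$. So $q(U)=q(U')$. It follows that $q$ is constant on the minimal tripotents of $G$, and hence on those of $C$.

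*Step 4: if $C$ is rigid, then $q(x)=\lambda_C\|x\|$ on $C$.*

By Step 1, $q=\lambda_C$ on nonzero finite sums of orthogonal minimal tripotents. By (F6) and weak\* lower semicontinuity, $q\le\lambda_C$ on all tripotents of $C$.

By the spectral theorem, a norm-one element of $C$ is a norm limit of elements $x=\sum_{j=1}^n\alpha_ju_j$, with orthogonal nonzero tripotents $u_j$ and $1=\alpha_1\ge\dots\ge\alpha_n>0$. Such an $x$ is a convex combination of the tripotents $u_1+\dots+u_j$, so $q(x)\le\lambda_C$. If $e\le u_1$ is minimal, then $x-e\perp e$. So $q(x)\ge\lambda_C$ by Step 1.

*Step 5.* By (F1), $\lambda_C^{-1}\widetilde T$ is a triple isomorphism of $C$ onto $\widetilde TC$ for each rigid $C$. With Step 2, this gives
$$\pi_CT^{-1}\{Tx,Ty,Tz\}=\lambda_C^2\,\pi_C\{x,y,z\}\qquad(x,y,z\in E). \tag{6.1}$$
Also $\|T^{-1}\|^{-1}\le\lambda_C\le\|T\|$.

By (1), we may regard $E$ as a closed subtriple of the $\ell_\infty$-sum of the rigid Cartan summands. Let $\Lambda$ be the operator on this sum that multiplies the component $C$ by $\lambda_C$. Every element of $E$ is a cube, so (6.1) shows that $\Lambda^2E\subseteq E$. Both $\Lambda$ and $\Lambda^{-1}$ are norm limits of polynomials in $\Lambda^2$, so they preserve $E$.

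Thus $Z=\Lambda|_E$ is an invertible element of the centroid. For $S=TZ^{-1}$, (6.1) gives
$$\{Sx,Sy,Sz\}=TZ^2\{Z^{-1}x,Z^{-1}y,Z^{-1}z\}=S\{x,y,z\}.$$

**(2)⇒(1).** Suppose that $0<\|a\|<1$ and $\pi_Ca=0$ for all rigid $C$. The operator $T=I+L(a,a)$ on $E$ is invertible.

Let $x\perp y$. If $C$ is rigid, then $\pi_CT=\pi_C$. If $C$ is not rigid, then one of $\pi_Cx,\pi_Cy$ is zero, and hence so is one of $\pi_CTx,\pi_CTy$. In both cases $\pi_C\{Tx,Tx,Ty\}=0$. So $T$ preserves orthogonality.

Choose a Cartan summand $C$ with $\xi=\pi_Ca\ne0$. It is a Hilbert space of dimension at least two. On it, $T^{**}$ has the eigenvalues $1+\|\xi\|^2$ and $1+\frac12\|\xi\|^2$. So $T^{**}|_C$ is not a multiple of an isometry.

If $Z$ is in the centroid and $e\in C$ is a unit vector, then $Z^{**}e=\{Z^{**}e,e,e\}$, so $Z^{**}e\in W_2(e)=\mathbb Ce$. Hence $Z^{**}$ is scalar on $C$. Since triple isomorphisms are isometric, $T$ cannot have the form $SZ$.

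**The last assertion.** For C\*-algebras and JB\*-algebras, all Cartan summands of $W$ are rigid, as shown in the proof of Theorem B. In a commutative triple the operators $L(a,b)$ commute. This property passes to $W$ and fails in Hilbert spaces of dimension at least two. So again all Cartan summands are rigid, and (1) follows from (F6). ∎

## 7. Proof of Theorem D

Let $p$ be an M-seminorm on $A$, and write $M_hx=\frac12(hx+xh)$. Let $\mathcal H$ be the set of elements $\phi(|c^*|)^4$, where $c\in A$ satisfies $c^2=0$ and $\phi\in\mathcal F$ vanishes near $0$.

If $c^2=0$, then Lemma 3.3 applies with $e=a=|c^*|$, $f=b=|c|$ and $s=c+c^*$. Since $L(a_\phi,a_\phi^3)=M_{a_\phi^4}$, Proposition 4.3 shows that
$$M_h\in\mathcal R\qquad\text{for all }h\in\mathcal H.$$

The set $\mathcal H$ is invariant under unitary conjugation. So the closed left ideal $J$ that it generates is two-sided. It contains $|c^*|^4$, and hence $c$, whenever $c^2=0$.

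Suppose $J\ne A$, and let $\pi$ be an irreducible representation vanishing on $J$. As $A$ has no characters, some self-adjoint element has nonscalar image under $\pi$. Functional calculus then gives orthogonal $e,f\in A_+$ with $\pi(e),\pi(f)\ne0$. By irreducibility $\pi(eAf)\neq0$. But all elements of $eAf$ have square zero, a contradiction.

Thus $J=A$. By the Cauchy–Schwarz inequality, no state vanishes on $\mathcal H$. By compactness of the state space, some finite sum of elements of $\mathcal H$ is invertible. Let $h$ be this sum, scaled to norm one. Then $M_h\in\mathcal R$ and
$$\|I-M_h\|\le\|1-h\|<1 .$$
The right ideal $\mathcal R$ therefore contains an invertible operator, and hence contains $I$. This says that $p$ is continuous. For an orthogonality preserving linear map $T$, take $p(x)=\|Tx\|$. ∎
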